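\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{imptheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the equivariant Ozaki theorem}
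\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iorga's theorem that, given a suitable starting field, every semi-direct product $G\rtimes\Phi$ of a finite $p$-group by a group of order prime to $p$ is the Galois group of a tower $H/K/F$ in which $H/K$ is the maximal unramified $p$-extension and has group $G$. The proof uses wreath products in place of arithmetic embedding problems, and it needs no roots of unity in the base field. As a consequence, for every $p\geq5$, every local ring that surjects onto $\Z_p$ with finite kernel is a universal everywhere unramified deformation ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $\Phi$ whose order is not divisible by $p$. Given a finite $p$-group $G$ on which $\Phi$ acts, put $\Gamma=G\rtimes\Phi$. Write $L_p(K)$ for the maximal unramified pro-$p$ extension of a number field $K$. Ozaki \cite{Ozaki} showed that every finite $p$-group has the form $\Gal(L_p(K)/K)$. Hajir, Maire and Ramakrishna \cite{HMR} shortened his argument and made it effective, Maire and Sankara \cite{MS} added splitting conditions, and Kim \cite{Kim} has recently improved the bound on the degree of $K$. Iorga \cite[Theorem 1]{Iorga} proved that the action of $\Phi$ can be prescribed as well. We give a simpler proof of that theorem, in the following stronger form.

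\begin{imptheorem}\label{thm1}
Let $L/E$ be a Galois extension of number fields whose group $\Phi$ has order prime to $p$. Suppose that
\begin{itemize}
\item $p$ does not divide the class number of $L$,
\item some archimedean place of $E$ splits completely in $L$.
\end{itemize}
Then for every finite $p$-group $G$ with an action of $\Phi$ there are number fields $H/K/F$, with $E\subset F$ and $K=LF$, such that
\begin{enumerate}
\item $H=L_p(K)$,
\item $\Gal(H/K)=G$,
\item $H/F$ is Galois with group $\Gamma=G\rtimes\Phi$,
\item if $L/E$ has property \textbf{P}, then so does $H/F$.
\end{enumerate}
\end{imptheorem}

\begin{definition}
A Galois extension of number fields has property \textbf{P} if the ramification index of each finite prime $\fp$ of the base field divides $\Nm\fp-1$. Such ramification is automatically tame.
\end{definition}

In \cite{Iorga} it is assumed that $L/E$ has property \textbf{P}, that $\mu_p\subset E$, and that $E$ is totally imaginary when $p=2$. Then $E$ is totally imaginary for every $p$, so all its archimedean places split completely, and Theorem \ref{thm1} applies. The case $L=E=\Q$ realizes every finite $p$-group as a $p$-class tower group, for every $p$.

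Iorga's motivation came from deformation theory. Let $\bar\rho\colon G_F\to\GL_2(\F_p)$ be an absolutely irreducible representation of the absolute Galois group of $F$, and let $\mathcal C$ be the category of Artinian local rings with residue field $\F_p$.

\begin{definition}
A deformation $\rho$ of $\bar\rho$ to a ring in $\mathcal C$ is \emph{unramified} if the field cut out by $\rho$ is everywhere unramified over the field cut out by $\bar\rho$. A ring that pro-represents the functor of unramified deformations of some $\bar\rho$ is a \emph{universal everywhere unramified deformation ring}.
\end{definition}

\begin{imptheorem}\label{thm2}
Let $p\geq5$. Every commutative local ring $R$ that surjects onto $\Z_p$ with finite kernel is a universal everywhere unramified deformation ring.
\end{imptheorem}

For $p=5$ and $p=7$ this is \cite[Theorem 2]{Iorga}, an analogue of Vakil's Murphy's law \cite{Vakil}. Since Theorem \ref{thm1} does not ask for $\mu_p\subset E$, a single extension $L/E$ now serves for all $p\geq5$.

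Let us compare the proof of Theorem \ref{thm1} with its predecessors. The proofs in \cite{Ozaki,HMR,Iorga,Kim} enlarge the group one layer at a time. At each layer they realize a specified group extension arithmetically, which means overcoming a cohomological obstruction. They also need the Galois module structure of the units modulo $p$, in a situation that is not semisimple. This is controlled by estimates involving the numbers of generators and relations of $G$, expressed in \cite{HMR,Kim} as a count of Minkowski units.

We keep the induction and remove both tasks. First, the layer we add to an extension with group $\Delta$ is always the regular representation $\F_p[\Delta]$. The new Galois group is then the wreath product $\F_p\wr\Delta$, which contains every extension of $\Delta$ by a simple $\F_p[\Delta]$-module, split or not. The group we want is obtained by passing to a fixed field. Second, we carry through the induction a set of primes outside which every cyclic extension of degree $p$ must ramify. Each step uses up some of these primes, and the argument that controls the class number also shows that the remaining ones keep their property. The module structure of the units is needed only at the start, for the group $\Phi$, where Dirichlet's theorem gives it. The cost is that $[F:\Q]$ is much larger than in \cite{HMR,Kim}.

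Several ingredients are borrowed. The embedding into a wreath product is a form of the Krasner--Kaloujnine theorem \cite{KK}. Primes are chosen by the governing field method \cite[Chapter V]{Gras}. The initial base change is the easiest case, $G=1$, of the base change introduced by Ozaki and adapted in \cite{HMR,Iorga}. Ruling out central extensions by means of decomposition groups of rank two is classical \cite{Frohlich}. It is used in \cite{Ozaki,Iorga}, and the elementary commutator argument we give also appears in \cite[Section 4]{Kim}. For the relation between completely split tame primes and Minkowski units, compare \cite[Section 1.3]{HMRdef}. No result of these works is assumed: the arithmetic inputs to Theorem \ref{thm1} are class field theory, Kummer theory, Chebotarev's theorem and Dirichlet's unit theorem.

Section \ref{strategy} reduces Theorem \ref{thm1} to two propositions. These are proved in Sections \ref{proofprop1} and \ref{proofprop2}, using three standard lemmas from Section \ref{tools}. Section \ref{proofthm2} contains the proof of Theorem \ref{thm2}.

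\section{Strategy for proving Theorem \ref{thm1}}\label{strategy}

A \emph{prime} is always finite, and a \emph{$C_p$-extension} is a cyclic extension of degree $p$. If $T$ is a set of primes of a subfield, \emph{unramified outside $T$} means unramified at all places not above $T$, including the archimedean ones.

\begin{definition}\label{rigid}
Let $H/F$ be a Galois extension of number fields. A finite set $T$ of primes of $F$ is \emph{rigid} for $H/F$ if
\begin{enumerate}
\item[(a)] each $q\in T$ splits completely in $H$ and has $\Nm q\equiv1\pmod p$,
\item[(b)] $H$ has no $C_p$-extension unramified outside $T$.
\end{enumerate}
\end{definition}

If a rigid set exists, then the class number $h_H$ is prime to $p$. Subsets of rigid sets are rigid. If $F\subset F'\subset H$, the primes of $F'$ above a rigid set for $H/F$ form a rigid set for $H/F'$.

\begin{proposition}\label{prop1}
Let $L/E$ be as in Theorem \ref{thm1}, and let $N\geq0$. There is a finite extension $F/E$, linearly disjoint from $L/E$, such that $LF/F$ has a rigid set of $N$ primes.
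\end{proposition}

\begin{proposition}\label{prop2}
Let $H/F$ be a Galois extension of number fields with group $\Delta$ of order $n$, and let $N\geq0$. Suppose that $H/F$ has a rigid set of $N+n-1$ primes. Then there is a finite extension $H'/H$, Galois over $F$, such that
\begin{enumerate}
\item $W=\Gal(H'/H)$ is isomorphic to $\F_p[\Delta]$ as a $\Delta$-module, with standard basis $(e_\sigma)_{\sigma\in\Delta}$,
\item the inertia group in $W$ of any place is trivial or is one of the lines $\langle e_\sigma\rangle$,
\item $H'/F$ has a rigid set of $N$ primes.
\end{enumerate}
\end{proposition}

The only group theory needed to combine these is the following.

\begin{lemma}\label{wreath}
Let $\Delta$ be a finite group. Let $\Gamma$ be an extension of $\Delta$ by a simple $\F_p[\Delta]$-module $V$, and let $\Omega$ be an extension of $\Delta$ by $W=\F_p[\Delta]$. Then $\Gamma$ embeds in $\Omega$, compatibly with the projections to $\Delta$.
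\end{lemma}

\begin{proof}
Choose a nonzero linear form $\ell$ on $V$. The map $v\mapsto\sum_\sigma\ell(\sigma^{-1}v)e_\sigma$ from $V$ to $W$ is $\Delta$-linear and nonzero, hence injective. Pushing out along it embeds $\Gamma$ in an extension of $\Delta$ by $W$. That extension is equivalent to $\Omega$, because $H^2(\Delta,W)=0$ by Shapiro's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We prove the following statement by induction on $|G|$.
\begin{quote}
For every $N$ there is a Galois extension $H/F$ with group $\Gamma$ and a rigid set of $N$ primes, such that $E\subset F$, $H^G=LF$, and $H/LF$ is unramified.
\end{quote}
For $G=1$ this is Proposition \ref{prop1}. Otherwise, let $V$ be a minimal nontrivial normal subgroup of $\Gamma$ contained in $G$. It is elementary abelian, and it is a simple module for $\Delta=\Gamma/V=(G/V)\rtimes\Phi$.

Suppose that $\Delta\neq1$. Let $H_0/F_0$ satisfy the statement for $G/V$, with a rigid set of $N+|\Delta|-1$ primes, and let $H/H_0$ be the extension given by Proposition \ref{prop2}. Embed $\Gamma$ in $\Gal(H/F_0)$ by Lemma \ref{wreath}, and put $F=H^\Gamma$. Then $H/F$ has group $\Gamma$ and a rigid set of $N$ primes. An element of $\Gamma$ fixes $L$ exactly when its image in $\Delta$ lies in $G/V$, so $H^G=LF$.

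Let $g\in G$ belong to the inertia group of a place of $H$. Since $H_0/LF_0$ is unramified, $g$ has trivial image in $\Delta$, so $g\in\Gamma\cap W=V$. If $g\neq1$, then $V$ contains some $e_\sigma$ by Proposition \ref{prop2}(2), and hence $V=W$. This is impossible, since the regular representation of a nontrivial group is not simple. Thus $H/LF$ is unramified.

If $\Delta=1$, then $L=E$ and $\Gamma=G$ has order $p$. Proposition \ref{prop1} gives $F_0\supset E$ such that the trivial extension $F_0/F_0$ has a rigid set of $N+p-1$ primes. Apply Proposition \ref{prop2} with $n=1$ and then with $n=p$, obtaining $F_0\subset H_0\subset H$. The line spanned by $\sum_\sigma e_\sigma$ in $\Gal(H/H_0)\cong\F_p^{\,p}$ meets every inertia group trivially, and we take $F$ to be its fixed field. This completes the induction.

Put $K=LF$. Then $H\subset L_p(K)$, and the pro-$p$ group $\Gal(L_p(K)/H)$ has no quotient of order $p$, by Definition \ref{rigid}(b). It is therefore trivial, which gives (1)--(3). For (4), take a prime of $H$, lying over $\fp$ in $F$ and over $\fp_0$ in $E$. As $H/LF$ is unramified, its inertia group in $\Gal(H/F)$ injects into an inertia group of $\fp_0$ in $\Gal(L/E)$. If $L/E$ has property \textbf{P}, the order of the latter divides $\Nm\fp_0-1$, which divides $\Nm\fp-1$.
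\end{proof}

\section{Tools for the proof}\label{tools}

By a \emph{character} of a number field $H$ we mean a continuous homomorphism $\chi\colon G_H\to\F_p$ that is unramified at the archimedean places. Class field theory attaches to $\chi$ a homomorphism $\chi_v\colon H_v^\times\to\F_p$ for each prime $v$. In the field cut out by $\chi$, the prime $v$ is unramified if and only if $\chi_v(\cO_v^\times)=0$, and it splits completely if and only if $\chi_v=0$. For a finite set $S$ of primes of $H$, let $\cO_{H,S}^\times$ be the group of $S$-units.

\begin{lemma}\label{cft}
Suppose that $p\nmid h_H$. Put $B_v=H_v^\times$ for $v\in S$ and $B_v=\cO_v^\times$ for the other primes $v$. Then $\chi\mapsto(\chi_v|_{B_v})_v$ identifies the characters of $H$ with the families of continuous homomorphisms $B_v\to\F_p$, almost all zero, whose sum vanishes on $\cO_{H,S}^\times$.
\end{lemma}

\begin{proof}
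The group $\bigl(\prod_{v\mid\infty}H_v^\times\times\prod_{v\nmid\infty}B_v\bigr)/\cO_{H,S}^\times$ is open in the id\`ele class group, and its index divides $h_H$. So each continuous homomorphism from it to $\F_p$ extends uniquely to the id\`ele class group. Now apply global class field theory.
\end{proof}

\begin{lemma}\label{cheb}
Let $H/F$ be Galois, and let $\lambda\colon\cO_{H,S}^\times\to\F_p$ be a homomorphism, possibly zero. There are infinitely many primes $\fr\notin S$ of $H$ such that the prime of $F$ below $\fr$ satisfies Definition \ref{rigid}(a), and $\lambda$ is the restriction of a nonzero continuous homomorphism $\psi\colon\cO_\fr^\times\to\F_p$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity and put $U=\cO_{H,S}^\times$. Since $[H(\zeta):H]$ is prime to $p$, the group $U/U^p$ injects into $H(\zeta)^\times/H(\zeta)^{\times p}$. By Kummer theory,
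\[
\Gal\bigl(H(\zeta,U^{1/p})/H(\zeta)\bigr)=\Hom(U,\mu_p).
\]
By Chebotarev's theorem, the element $u\mapsto\zeta^{\lambda(u)}$ is the Frobenius of infinitely many primes $\mathfrak R$ of $H(\zeta)$ that are unramified and of degree one over $\Q$, and do not lie above $S$ or $p$. The prime of $F$ below such an $\mathfrak R$ satisfies (a). Let $\fr$ be the prime of $H$ below $\mathfrak R$, and define $\psi$ by $u^{(\Nm\fr-1)/p}\equiv\zeta^{\psi(u)}\pmod{\mathfrak R}$.
\end{proof}

\begin{lemma}\label{central}
Let $H'/H$ be a finite Galois $p$-extension and $T$ a finite set of primes of a subfield of $H$. If $H'$ has a $C_p$-extension unramified outside $T$, then it has one, say $M$, that is Galois over $H$. Moreover $\Gal(M/H')$ is central in $\Gal(M/H)$.
\end{lemma}

\begin{proof}
The $p$-group $\Gal(H'/H)$ acts on the nonzero $\F_p$-vector space of characters of $H'$ unramified outside $T$, so it fixes a nonzero character. Let $M$ be the field this character cuts out. The last assertion holds because a normal subgroup of order $p$ in a finite $p$-group is central.
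\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{proofprop1}

Let $s\geq1$ be the number of archimedean places of $E$ that split completely in $L$. We find a rigid set of $s-1$ primes, and then show how to increase $s$.

Put $X=\Hom(\cO_L^\times,\F_p)$, and let $J$ be the quotient of $\F_p[\Phi]$ by the line spanned by $\sum_{\sigma\in\Phi}\sigma$. All $\F_p[\Phi]$-modules are semisimple, so $\F_p[\Phi]\cong\F_p\oplus J$. By Dirichlet's unit theorem, the lattice $(\cO_L^\times/\text{torsion})\oplus\Z$ and the permutation lattice on the archimedean places of $L$ give isomorphic representations of $\Phi$ over $\mathbb R$, hence over $\Q$. Their reductions modulo $p$ therefore have the same composition factors \cite[\S15.2]{Serre}, and so are isomorphic. The second reduction contains $\F_p[\Phi]^s$. Dualizing and cancelling one copy of $\F_p$, we obtain
\begin{equation}\label{units}
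\F_p[\Phi]^{s-1}\oplus J\hookrightarrow X.
\end{equation}

Given $\lambda_1,\dots,\lambda_m\in X$, use Lemma \ref{cheb} with $S=\emptyset$ to choose primes $\fq_i$ of $L$ and nonzero maps $\psi_i\colon\cO_{\fq_i}^\times\to\F_p$ restricting to $\lambda_i$. We can arrange that the primes of $E$ below the $\fq_i$ are distinct. They form a set $T$ satisfying Definition \ref{rigid}(a). For $\sigma\in\Phi$, the space $\Hom(\cO_{\sigma\fq_i}^\times,\F_p)$ is the line spanned by $\psi_i\circ\sigma^{-1}$, and this map restricts to $\sigma\lambda_i$ on $\cO_L^\times$. By Lemma \ref{cft}, the space of characters of $L$ unramified outside $T$ is isomorphic to
\begin{equation}\label{relations}
\Bigl\{(a_1,\dots,a_m)\in\F_p[\Phi]^m:\ \sum_i a_i\lambda_i=0\Bigr\}.
\end{equation}

If the $\lambda_i$ are a basis of the free module $\F_p[\Phi]^{s-1}$ in \eqref{units}, then \eqref{relations} is zero. So $L/E$ has a rigid set of $s-1$ primes.

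If instead $m=1$ and $\lambda_1$ is the class of $1$ in $J$, then \eqref{relations} is a line. So $L$ has exactly one $C_p$-extension $L'$ unramified outside $T$, and by uniqueness $L'/E$ is Galois. We claim that $p\nmid h_{L'}$. Otherwise Lemma \ref{central} gives an unramified $C_p$-extension $M/L'$ that is Galois over $L$. The group $\Gal(M/L)$ has order $p^2$, and it is cyclic by the uniqueness of $L'$. Some prime ramifies in $L'/L$, since $p\nmid h_L$. Its inertia group in $\Gal(M/L)$ surjects onto $\Gal(L'/L)$, so it is the whole cyclic group. This contradicts the fact that $M/L'$ is unramified.

By the Schur--Zassenhaus theorem, $\Gal(L'/L)$ has a complement in $\Gal(L'/E)$. Its fixed field $E'$ has degree $p$ over $E$ and is linearly disjoint from $L$, and $L'=LE'$. Our $s$ archimedean places split completely in $L'$, so at least $ps$ archimedean places of $E'$ split completely in $L'$. Thus $L'/E'$ satisfies the same hypotheses as $L/E$, with a larger value of $s$. Repeating this until $s>N$ proves the proposition. \qed

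\section{Proof of Proposition \ref{prop2}}\label{proofprop2}

Write the given rigid set as
\[
T=T'\sqcup\{q_\sigma:\sigma\in\Delta,\ \sigma\neq1\},\qquad |T'|=N.
\]
Let $S$ be the set of primes of $H$ above $T$, and choose $\fq_\sigma\in S$ above each $q_\sigma$. The group $\Delta$ permutes $S$ freely, so we may define $\chi_v\colon H_v^\times\to\F_p$ for $v\in S$ as follows:
\begin{itemize}
\item if $v=\fq_\sigma$, let $\chi_v$ be nonzero on $\cO_v^\times$, which is possible as $\Nm v\equiv1\pmod p$;
\item if $v=\sigma^{-1}\fq_\sigma$, let $\chi_v$ be the valuation modulo $p$;
\item for all other $v\in S$, let $\chi_v=0$.
\end{itemize}
Apply Lemma \ref{cheb} to the restriction of $-\sum_{v\in S}\chi_v$ to $\cO_{H,S}^\times$, obtaining a prime $\fr\notin S$ with $n$ distinct conjugates. By Lemma \ref{cft}, there is a character $\chi$ of $H$ that has the chosen components at $S$, is ramified at $\fr$, and is unramified outside $S\cup\{\fr\}$.

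Let $H'/H$ be the extension cut out by the conjugates $\tau\chi$, for $\tau\in\Delta$. It is Galois over $F$. The character $\tau\chi$ behaves at $\tau v$ as $\chi$ does at $v$. In particular it is the only conjugate ramified at $\tau\fr$, so the $n$ conjugates are linearly independent. Let $(e_\tau)$ be the dual basis of $W=\Gal(H'/H)$. Then $\sigma e_\tau=e_{\sigma\tau}$, which proves (1).

The inertia group at $\tau\fr$ is $\langle e_\tau\rangle$. At $\tau\fq_\sigma$, the character $\tau\chi$ is ramified, $\tau\sigma\chi$ is unramified and locally nonzero, and all other conjugates are locally zero. The inertia and decomposition groups there are therefore
\begin{equation}\label{planes}
I_{\tau\fq_\sigma}=\langle e_\tau\rangle,\qquad D_{\tau\fq_\sigma}=\langle e_\tau,e_{\tau\sigma}\rangle.
\end{equation}
No other place ramifies in $H'/H$, which proves (2).

For (3), we show that $T'$ is rigid for $H'/F$. Its primes split completely in $H'$, because every conjugate of $\chi$ is locally zero above $T'$. Suppose that $H'$ has a $C_p$-extension $M$ unramified outside $T'$. By Lemma \ref{central}, we may assume that $M/H$ is Galois and that $P=\Gal(M/H)$ is a central extension of $W$, of order $p^{n+1}$. The inertia groups in $P$ above $\tau\fq_\sigma$ and $\tau\fr$ still have order $p$, since $M/H'$ is unramified there.

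Consider a decomposition group in $P$ above $\tau\fq_\sigma$. Its inertia subgroup is normal of order $p$, hence central in it, and the quotient is cyclic. So the decomposition group is abelian. By \eqref{planes}, some lifts of $e_\tau$ and $e_{\tau\sigma}$ to $P$ commute, and then all their lifts do, the extension being central. Every pair of distinct basis vectors has this form, so $P$ is abelian.

It follows that the inertia groups at the $n$ primes $\tau\fr$ generate a subgroup of $P$ of order at most $p^n$. Its fixed field is a nontrivial abelian $p$-extension of $H$ unramified outside $T$. This contradicts the rigidity of $T$. \qed

\section{Proof of Theorem \ref{thm2}}\label{proofthm2}

As in \cite[Section 7]{Iorga}, we first realize $R$ as the deformation ring of a finite group $G\rtimes\Phi$, with $G$ a congruence subgroup and $\Phi=\SL_2(\F_3)$, and then apply Theorem \ref{thm1}. We work inside $\SL_2(R)$ and recover the ring operations from the group law, in the spirit of \cite{Dorobisz,EM}.

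Let $I$ be the kernel of $R\to\Z_p$. It is an $R$-module of finite length, so it is nilpotent and has $p$-power order. If $p^mI=0$, then $I\cap p^mR=0$, and so $R=(R/p^mR)\times_{\Z/p^m}\Z_p$. Hence $R$ is a $\Z_p$-algebra and $R=\Z_p\oplus I$.

Since $p$ is odd, $M_2(\Z_p)$ has a basis $1,\bi,\bj,\bk$ satisfying Hamilton's quaternion relations. The matrix $w+x\bi+y\bj+z\bk$ has trace $2w$ and determinant $w^2+x^2+y^2+z^2$. Let $\Phi\cong\SL_2(\F_3)$ be the group of $24$ Hurwitz units, generated by $\bi$, $\bj$ and $\omega=(1+\bi+\bj+\bk)/2$. Conjugation by $\omega$ permutes $\bi,\bj,\bk$ cyclically. Put
\[
G=\ker\bigl(\SL_2(R)\to\SL_2(\Z_p)\bigr),\qquad \Gamma=G\rtimes\Phi\subset\SL_2(R).
\]
Then $G$ is a finite $p$-group. The reduction $\bar\rho\colon\Gamma\to\GL_2(\F_p)$ has kernel $G$ because $p\nmid24$, and it is absolutely irreducible because its image spans $M_2(\F_p)$.

\begin{lemma}\label{universal}
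The inclusion $\Gamma\subset\GL_2(R)$ is the universal deformation of $\bar\rho$.
\end{lemma}

\begin{proof}
Let $\rho\colon\Gamma\to\GL_2(A)$ lift $\bar\rho$, with $A\in\mathcal C$. The matrix $\frac1{24}\sum_{\phi\in\Phi}\rho(\phi)\phi^{-1}$ is congruent to $1$ modulo $\fm_A$ and intertwines $\rho|_\Phi$ with the natural representation of $\Phi$ over $A$. So we may assume that $\rho(\phi)=\phi$ for $\phi\in\Phi$.

For $x$ in $I$ or in $\fm_A$, let $x^*$ be the square root of $1-x^2$ congruent to $1$, and put $u(x)=x^*+x\bi$. The $u(x)$ with $x\in I$ are exactly the elements of $G$ that commute with $\bi$, and conjugation by $\bj$ inverts them. Thus $\rho(u(x))$ commutes with $\bi$ and is inverted by $\bj$, so it equals $a+b\bi$ with $a^2+b^2=1$. As it is congruent to $1$, there is a function $f\colon I\to\fm_A$ with $\rho(u(x))=u(f(x))$.

We claim that for every $g=w+x\bi+y\bj+z\bk\in G$,
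\begin{equation}\label{coordinates}
\rho(g)=w'+f(x)\bi+f(y)\bj+f(z)\bk\quad\text{for some }w',\qquad\det\rho(g)=1.
\end{equation}
Write $g\bi$ as the product of its commuting $p$-part and prime-to-$p$ part. The first lies in $G$. The second lies in $G\bi$, so it is $G$-conjugate to $\bi$ by Sylow's theorem in $G\rtimes\langle\bi\rangle$. Hence $g\bi$ is conjugate to $u(x')\bi$ for some $x'\in I$, and comparing traces gives $x'=x$. It follows that $\rho(g)\bi$ is conjugate to $u(f(x))\bi$. So $\rho(g)$ has determinant $1$ and $\bi$-coordinate $f(x)$. Conjugation by $\omega$ gives the other two coordinates, proving the claim.

Now apply \eqref{coordinates} to the product
\[
(x^*+x\bi)(y^*+y\bj)=x^*y^*+xy^*\bi+x^*y\bj+xy\bk.
\]
This gives $f(xy)=f(x)f(y)$, $f(xy^*)=f(x)f(y)^*$ and $f(x^*y)=f(x)^*f(y)$. The $\bi$-coordinate of $u(x)u(y)$ then gives
\[
f(xy^*+x^*y)=f(x)f(y)^*+f(x)^*f(y)=f(xy^*)+f(x^*y).
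\]
The map $(x,y)\mapsto(xy^*,x^*y)$ from $I\times I$ to itself is injective. Indeed, if $(x,y)$ and $(x_1,y_1)$ have the same image and agree modulo $I^m$, then $(x-x_1)y^*=x_1(y_1^*-y^*)\in I^{m+1}$, and likewise $y-y_1\in I^{m+1}$. Since $I$ is finite, the map is bijective, so $f$ is additive.

An additive map of finite $p$-groups is $\Z_p$-linear, so $f$ extends to a local $\Z_p$-algebra homomorphism $R\to A$. By \eqref{coordinates}, this homomorphism induces $\rho$, because $w'\equiv1$ is determined by the determinant and the other coordinates. Finally, the formula $\tr\rho(u(x)\bi)=-2f(x)$ shows that no other homomorphism induces the same deformation.
\end{proof}

It remains to supply a starting field. Yamamura \cite{Yamamura} determined, unconditionally, the maximal unramified extensions of the imaginary quadratic fields of conductor at most $420$. For $E=\Q(\sqrt{-283})$, the maximal unramified extension $L$ has $\Gal(L/E)\cong\widetilde A_4=\SL_2(\F_3)$. By maximality $h_L=1$, so $L/E$ satisfies the hypotheses of Theorem \ref{thm1} for every $p\geq5$. (For $p=5$ and $p=7$, the fields computed in \cite{Iorga} would do as well.)

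Let $H/K/F$ be the resulting tower with group $\Gamma$, and regard $\bar\rho$ as a representation of $G_F$. It cuts out $K$. Any deformation of $\bar\rho$ to a ring in $\mathcal C$ cuts out a $p$-extension of $K$. Since $H=L_p(K)$, the deformation is unramified exactly when it factors through $\Gal(H/F)=\Gamma$. By Lemma \ref{universal}, the functor of unramified deformations is pro-represented by $R$. \qed

\begin{remark}
Our $G$ is smaller than the group $1+M_2(I)$ used in \cite[Section 7]{Iorga}. Some condition on determinants is needed. For $R=\Z_p[x]/(px,x^2)$, the determinant is a character of order $p$ of the larger group, and twisting by it would add a second tangent direction.
\end{remark}

\end{document}
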